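# Minimum Degree Orderings of Planar and Minor-Free Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes an exact minimum degree elimination ordering of an $n$-vertex planar graph in $O(n\log^3 n)$ time. The same bound holds in every proper minor-closed class, and ties may be broken by any prescribed order. The best previous worst-case bound, even for planar graphs, was $O(n^2)$.

More generally, if every minor of the graph has at most $d$ edges per vertex, the running time is $2^{O(d)}n\log^3 n$. Under the Strong Exponential Time Hypothesis, no strongly subquadratic algorithm can avoid the exponential dependence on $d$. We also obtain a strongly subquadratic algorithm for all graphs of bounded degree.

## 1 Introduction

To *eliminate* a vertex of a graph is to turn its neighborhood into a clique and then delete the vertex. This is what one step of Gaussian elimination does to the nonzero pattern of a symmetric matrix. The added edges are called *fill*, and they govern the cost of the factorization. Finding an elimination ordering with the least fill is NP-hard [21]. The *minimum degree* rule instead always eliminates a vertex of smallest current degree. The rule goes back to Markowitz [17] and to Tinney and Walker [19]. Together with its variants, it is a standard part of sparse linear solvers [1, 11] and a standard heuristic for treewidth [4].

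The rule is expensive to follow exactly. On a graph with $n$ vertices and $m$ edges, the classical space-efficient implementations take $O(n^2m)$ time [12], and practical codes often replace degrees by upper bounds [1]. Fahrbach et al. [8] gave a randomized near-linear algorithm in which the degree of each chosen vertex is within a factor $1+\varepsilon$ of the minimum. The fastest known exact algorithm is due to Cummings, Fahrbach and Fatehpuria [6], and runs in $O(nm)$ time. They also proved the output-sensitive bound $O(\min\{m\sqrt{m^+},\,\Delta m^+\}\log n)$, where $m^+$ counts original and fill edges and $\Delta$ is the maximum degree. On the other hand, they showed that $O(nm^{1-\varepsilon})$ time would refute the Strong Exponential Time Hypothesis (SETH).

These results essentially settle the problem for general graphs. They leave it open for the structured graphs to which the rule is often applied, such as two-dimensional meshes. For planar graphs, the $O(nm)$ bound is quadratic, and to our knowledge no strongly subquadratic bound was known. Output-sensitive bounds do not close the gap, because the fill can be polynomially larger than the graph. For example, Berman and Schnitger [2] exhibited minimum degree orderings of toroidal grids with fill of order $n^{\log_3 4}$. Nested dissection [16] guarantees $O(n\log n)$ fill on planar graphs, but it produces a different ordering.

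A near-linear algorithm thus faces two difficulties. It cannot write down the fill. It also cannot store all degrees explicitly, since one elimination may change the degree of every neighbor of the eliminated vertex, and by different amounts.

**Our results and techniques.** We compute an exact minimum degree ordering in $O(n\log^3 n)$ time for planar graphs, and for graphs excluding any fixed minor. In fact, we give a data structure that allows the vertices to be eliminated in any order and always knows a vertex of minimum degree. If all minors of the graph have at most $d$ edges per vertex, its total running time is $2^{O(d)}n\log^3 n$. We show that $2^{o(d)}n^{2-\varepsilon}$ time would refute SETH. For arbitrary graphs of maximum degree $\Delta$, we obtain $2^{O(\Delta)}n^{2-1/\Delta}\log^2 n$ time. Our constants are large, and we make no claim about practical performance.

Our starting point is the work of Holm, Italiano, Karczmarz, Łącki and Rotenberg [13] on decremental SPQR-trees. They detect the $4$-cycles that appear while a planar graph is being contracted. To do so, they use a hierarchy of small vertex sets, in which a contracted vertex inherits membership from its constituents. Only $O(|K|)$ vertices have many neighbors in such a set $K$, so the expensive events are rare and can be handled by brute force. They also rebuild only the non-largest pieces after each change.

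This idea applies to our problem because elimination is contraction in the *quotient graph* of George and Liu [10]. The $4$-cycles of that graph are exactly what causes neighbors to be counted twice. We develop the idea into two tools.

The first tool represents the current graph by a *sparse cover*, in which every vertex lies in a constant number of implicit cliques and all other edges are explicit. The cover changes only $O(n\log n)$ times in total, however large the fill is. We grow the underlying hierarchy online, in place of the separators of [13], by a promotion rule similar to that of [3].

The second tool maintains a vertex of minimum degree in a sparse cover. It combines inclusion–exclusion with a hypergraph version of the orientation algorithm of Brodal and Fagerberg [5]. Related counters were used by Dvořák and Tůma [7] to count subgraphs in dynamic sparse graphs. Our lower bound adapts the fillers of [6].

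**Organization of the paper.** Section 2 fixes notation. Section 3 outlines the approach and states the results. Section 4 shows how to maintain a sparse cover. Appendix A derives the upper and lower bounds for minimum degree orderings. Appendix B describes the second tool, and Appendix C contains the proofs omitted from Section 4.

## 2 Preliminaries

All graphs, including minors, are simple. Logarithms are to base $2$. The *minor density* of a graph is the least integer $d\ge2$ such that every minor $H$ satisfies $|E(H)|\le d\,|V(H)|$. We use the following facts.

1. Planar graphs have minor density at most $3$. Graphs without a $K_h$ minor have minor density $O(h\sqrt{\log h})$ [15, 18]. Graphs of pathwidth at most $k$, for $k\ge 2$, have minor density at most $k$.
2. Subdividing every edge once does not increase the minor density. Indeed, in a minor of the subdivision, a branch set with no original vertex has degree at most $2$. The other branch sets form a minor of the original graph.
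3. A graph $J$ of minor density at most $d$ has at most $4^d|V(J)|$ nonempty cliques. Indeed, it can be dismantled by repeatedly deleting a vertex of degree at most $2d$, and such a vertex lies in at most $4^d$ cliques.

The graph obtained from the input graph $G$ by the eliminations performed so far is the *elimination graph*. Two of its vertices are adjacent if and only if $G$ has a path between them whose internal vertices have all been eliminated. The vertex being eliminated is the *pivot*. An ordering of $V(G)$ is a *minimum degree ordering* if every pivot has minimum degree in the elimination graph at its turn.

The *quotient graph* $B$ is bipartite. Its vertices, which we call *objects*, are divided into *variables* and *elements*. We identify an element with its set of neighbors when we write $v\in f$. Initially $B=B_0$ is the subdivision of $G$, so the variables are the vertices of $G$ and the elements are its edges. To eliminate a variable $p$, we contract $p$ and all elements containing it into one element.

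By induction, two variables are adjacent in the elimination graph if and only if some element contains both. Note that $B$ is always a minor of $B_0$.

The *support* of an object is the connected set of vertices of $B_0$ that have been contracted into it. The *mass* of an element $f$ is the number of edges of $B_0$ whose element end lies in the support of $f$. Every variable in $f$ is an end of such an edge, so $|f|\le\operatorname{mass}(f)$.

**Definition 1.** A family of nonempty sets is *$\alpha$-sparse* if every set $K$ includes at most $\alpha|K|$ members of the family as subsets.

We take $\alpha$ to be a positive integer, and we regard a set of edges as a family of two-element sets. All dictionaries are balanced search trees.

## 3 Overview of Our Approach

The degree of a variable is the number of other variables at distance two from it in $B$. Adding up the sizes of its elements overcounts, since two variables may share several elements. Inclusion–exclusion corrects this, but is affordable only for variables that lie in few elements. We therefore work with the following representation.

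**Definition 2.** A *cover* of a graph consists of a set $U(v)$ of *labels* for each vertex $v$ and a set $X$ of *explicit edges*, such that distinct vertices $u,v$ are adjacent if and only if
$$U(u)\cap U(v)\neq\emptyset\quad\text{or}\quad uv\in X.$$
Let $\mathcal S$ be the family of all nonempty sets that are subsets of some $U(v)$. The cover is *$(c,\alpha)$-sparse* if $|U(v)|\le c$ for all $v$, and both $\mathcal S$ and $X$ are $\alpha$-sparse.

An *update* adds or removes one label at one vertex, inserts or deletes one explicit edge, or deletes a vertex that has no labels and no explicit edges. Removing labels or edges preserves sparsity. Note that a sparse cover may represent a dense graph, because many vertices may carry the same label.

**Finding the minimum in a cover.** The number of vertices that share a label with $v$ is a signed sum of counters, one for each nonempty subset of $U(v)$. An update changes few counters, but one counter may occur in the sums of many vertices.

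To deal with this, we let each set in $\mathcal S$ be *owned* by one of its labels. By sparsity, we can ensure that no label owns many sets. Removing the owner from a set gives its parent in a tree of depth at most $c$, and each degree becomes a sum of weights along a path of this tree. A counter then affects only a few weights, and the minimum can be maintained bottom-up. The details are in Appendix B.

**Theorem 3.** *Let $c\ge2$. Suppose that an initially empty cover on $n$ ordered vertices undergoes $T$ updates, that it is always $(c,\alpha)$-sparse, and that no label is added twice to the same vertex. Let $M=n+T$. A deterministic data structure processes the updates in total time*
$$2^{O(c)}\,M\,(\alpha+\log M)\log M .$$
*At any time it returns the first vertex of minimum degree in $O(1)$ time, and the degree of a given vertex in $O(c)$ time.*

**Maintaining a sparse cover.** We give each object of $B$ a level. An object is promoted if it has too many neighbors at or above its level, or if its mass is too large. Levels are inherited under contraction. For graphs of bounded minor density, we show that only $O(n/2^i)$ promotions to level $i$ ever occur.

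The labels of a variable are its elements of at least its own level. An element of level $i$ has $O(2^i)$ members, and only a constant number of them lie above it. We can therefore afford to join each of these to all other members by explicit edges. This costs $O(2^i)$ per element, and hence $O(n)$ per level. Section 4 gives the construction.

**Minimum degree orderings.** Combining the two tools gives our main result.

**Theorem 4.** *Let $G$ be a graph with $n$ ordered vertices and minor density at most $d$. A deterministic data structure supports any sequence of vertex eliminations in $2^{O(d)}n\log^3 n$ total time. After each elimination it returns the first vertex of minimum degree in the elimination graph in $O(1)$ time, and the degree of a given vertex in $O(d)$ time.*

*In particular, a minimum degree ordering can be computed in $O(n\log^3 n)$ time for planar graphs, and in $2^{O(h\sqrt{\log h})}n\log^3 n$ time for graphs without a $K_h$ minor.*

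In a graph of bounded degree, every variable lies in few elements, and the second tool suffices by itself.

**Theorem 5.** *A minimum degree ordering of an $n$-vertex graph of maximum degree $\Delta\ge2$ can be computed deterministically in $2^{O(\Delta)}n^{2-1/\Delta}\log^2 n$ time.*

Finally, the dependence on $d$ in Theorem 4 is optimal up to the constant in the exponent.

**Theorem 6.** *Assume SETH, and let $\varepsilon>0$. No algorithm computes a minimum degree ordering in $2^{o(k)}n^{2-\varepsilon}$ time for all $n$-vertex graphs whose pathwidth, minor density and maximum degree are at most $k$.*

Theorems 4–6 are proved in Appendix A.

## 4 Sparse Covers of Elimination Graphs

In this section, $B_0$ may be any bipartite graph of variables and elements with minor density at most $d$. Let $N=|V(B_0)|+|E(B_0)|$ and $c=8d$.

Each object $x$ has a *level* $\ell(x)$, initially $0$. For a variable $v$ and an element $f$, define
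$$
\operatorname{up}(v)=\{g : v\in g,\ \ell(g)\ge\ell(v)\},\qquad
\operatorname{up}(f)=\{u\in f:\ \ell(u)>\ell(f)\}.
$$
Thus, whenever $v\in f$, exactly one of $f\in\operatorname{up}(v)$ and $v\in\operatorname{up}(f)$ holds.

An object $x$ is *overloaded* if $|\operatorname{up}(x)|>c$, or if it is an element with $\operatorname{mass}(x)\ge2^{\ell(x)+1}$. The state is *settled* if no object is overloaded.

Each element also has a *name*, which will serve as its label. A name keeps one level throughout its life and is never reused. We call `settle` once at the start, and then process each pivot by Algorithm 1.

**Algorithm 1.** Eliminating a variable $p$.

```
function eliminate(p)
    i := the largest level among p and the elements containing p
    contract p and these elements into one element f of level i
    if one of these elements had level i then
        f keeps the name of one such element
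    else
        f receives a new name
    settle()

function settle()
    while some object x is overloaded do
        ℓ(x) := ℓ(x) + 1                      (x is promoted)
        if x is an element then give x a new name
```

We need three lemmas, whose proofs are in Appendix C. Let $s_0=|V(B_0)|$. For $i\ge1$, let $s_i$ be the total number of promotions to level $i$.

**Lemma 7.** *For every sequence of eliminations and every $i\ge 0$, the following hold.*

1. *If $i\ge1$, the objects promoted to level $i$, each taken at the time of its promotion, have pairwise disjoint supports.*
2. *$s_i\le 2N/2^i$.*
3. *At most $s_i$ names of level $i$ are ever created.*

In particular, `settle` terminates, and no level exceeds $\log(2N)$.

The next lemma is a form of a standard bound on the number of neighborhoods in sparse graphs (see, e.g., [9]).

**Lemma 8.** *Let $P$ be one side of a bipartite graph of minor density at most $d$. For each $x\in P$, let $W(x)$ be a set of at most $c$ neighbors of $x$. The family of nonempty sets that are subsets of some $W(x)$ is $(d2^c+4^d)$-sparse.*

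We now define the cover belonging to a settled state. Let $U(v)$ be the set of names of the elements in $\operatorname{up}(v)$. A *witness* is a triple $(f,u,v)$, where $f$ is an element identified by its name, $u\in\operatorname{up}(f)$, and $v\in f\setminus\{u\}$. Let $X$ consist of the pairs $uv$ that occur in a witness.

**Lemma 9.** *In a settled state, $(U,X)$ is a $(c,\alpha)$-sparse cover of the elimination graph, where $\alpha=d2^c+4^d+c^2$.*

It remains to bound how much this cover changes.

**Theorem 10.** *Under any sequence of eliminations, given online, a cover of the elimination graph can be maintained using $O(dN\log N)$ updates in total. The updates are computed in $O(dN\log^2N)$ time. The cover is $(8d,2^{O(d)})$-sparse after every update, and no label is added twice to the same vertex.*

*Proof.* We process a pivot by running Algorithm 1 to completion. We then transform the cover of the old settled state into that of the new one, performing all removals before all additions. Each explicit edge has a counter of its witnesses, and is present while the counter is positive.

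Every intermediate cover is contained in the old cover or in the new one. It is therefore sparse by Lemma 9.

**Number of updates.** Fix a name $f$ of level $i$, and consider the settled states in which it exists. Let $A_f$ be the set of variables that belong to $f$ in at least one of these states. The support of $f$ only grows, and its mass in the last of these states is less than $2^{i+1}$. Hence $|A_f|<2^{i+1}$. By Lemma 7,
$$
\sum_f|A_f|\;\le\;\sum_{i=0}^{\lfloor\log(2N)\rfloor}\frac{2N}{2^i}\,2^{i+1}\;=\;O(N\log N). \tag{1}
$$

A variable $v\in f$ remains in $f$ until it is eliminated or the name $f$ disappears, and $\ell(v)$ never decreases. The states in which $f\in U(v)$ thus form an interval. So $f$ is added to $U(v)$ at most once, and (1) bounds the number of label updates.

Next, suppose that $u\in\operatorname{up}(f)$ in one of these states. Then $u$ remains in $\operatorname{up}(f)$ for as long as the name $f$ exists. Indeed, eliminating $u$ creates an element of level at least $\ell(u)>i$, which cannot keep the name $f$.

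It follows that at most $c$ variables are in $\operatorname{up}(f)$ over all these states. Hence $f$ occurs in at most $c|A_f|$ witnesses, each of which exists during a single interval. By (1), there are $O(dN\log N)$ updates to explicit edges.

**Maintaining the levels.** We store $B$ by adjacency lists and a dictionary of its edges. We also store the masses, the lists $\operatorname{up}(x)$ with their sizes, and a list of overloaded objects.

A promotion scans all neighbors of the promoted object. The number of neighbors is at most the number of edges of $B_0$ leaving its support. By Lemma 7(1), these scans take $O(N)$ steps per level.

A contraction scans the elements containing the pivot, which takes $O(N)$ steps over all pivots. It also moves the members of every element that loses its name into the resulting element. An element that keeps its name is modified in place, and its members are not scanned. Each name is lost once, and the state before a contraction is settled, so (1) bounds the number of moves.

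Each step uses $O(1)$ dictionary operations. The total time is $O(N\log^2N)$.

**Finding the updates.** For a name that appears or disappears, we list all its labels and witnesses. For a name $f$ that exists in both settled states, the changes have three possible causes.

- The pivot $p$ leaves $f$. As shown above, $p\notin\operatorname{up}(f)$. We remove its label $f$ and the witnesses $(f,u,p)$.
- A variable $v$ joins $f$. We add the witnesses $(f,u,v)$ for $u\in\operatorname{up}(f)\setminus\{v\}$. If $v\notin\operatorname{up}(f)$, we also add the label $f$ to $v$.
- A variable $u$, old or new in $f$, enters $\operatorname{up}(f)$. We remove its label $f$, if present, and add the witnesses $(f,u,v)$ for all $v\in f\setminus\{u\}$.

Each incidence that causes such a change was scanned by Algorithm 1, so we can record it at that time. Listing the changes then takes $O(\log N)$ time per recorded incidence and per changed label or witness. The pivot is deleted from the cover once its labels and edges are gone. ∎

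## Appendix A. Minimum Degree Orderings

*Proof of Theorem 4.* Let $B_0$ be the subdivision of $G$. It has minor density at most $d$, and $N=O(dn)$. We feed the updates of Theorem 10 into the data structure of Theorem 3. Here $c=8d$, $\alpha=2^{O(d)}$ and $M=O(d^2n\log n)$. We may assume $d\le n$, so $\log M=O(\log n)$, and the total time is $2^{O(d)}n\log^3n$.

To compute a minimum degree ordering, we repeatedly eliminate the vertex that the structure returns. The bounds for planar and minor-free graphs follow from the first fact in Section 2. ∎

The value of $d$ need not be known when computing an ordering. Only the running time depends on its being correct. We may therefore try $d=2,3,\dots$, and abandon each run that exceeds its time bound.

Theorem 10 also permits other choices of $B_0$. If the variables are the columns of a matrix $A$ and the elements are its rows, we obtain a minimum degree ordering for the nonzero pattern of $A^{\mathsf T}A$ without forming the product. The parameter $d$ is then the minor density of the row–column incidence graph.

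*Proof of Theorem 5.* Let $U(v)$ consist of all elements containing $v$, and let $X=\emptyset$. Then $|U(v)|\le\Delta$ at all times.

When a pivot is eliminated, its element of largest mass keeps its name. We remove all labels of the pivot and all occurrences of the other merged names. We then add the surviving name to the members of the merged element that lack it. No label is added twice to the same vertex.

An element that loses its name has at most as many members as its mass, and it becomes part of an element of at least twice that mass. Hence there are $O(\Delta n\log n)$ updates in total.

The family $\mathcal S$ has at most $2^\Delta n$ members, and at most $|K|^\Delta$ of them are subsets of a given set $K$. Moreover,
$$
\min\{2^\Delta n,\ |K|^\Delta\}\le(2^\Delta n)^{1-1/\Delta}\,|K|.
$$
So Theorem 3 applies with $c=\Delta$ and $\alpha=\lceil2^\Delta n^{1-1/\Delta}\rceil$, and gives the stated bound. ∎

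For the lower bound we use the Orthogonal Vectors problem. The input consists of two lists $Y,Z$, each of $q$ vectors in $\{0,1\}^D$. The question is whether some $y\in Y$ and $z\in Z$ have no common $1$-coordinate. Under SETH, for every $\varepsilon>0$ there is a constant $C$ such that this problem cannot be solved in $O(q^{2-\varepsilon})$ time for $D=C\log q$ [14, 20].

The combs and the doubling scheme below come from [6]. We use a single doubling scheme for all coordinates, and align all combs along one linear order. This keeps the pathwidth logarithmic.

*Proof of Theorem 6.* By repeating vectors, assume that $q\ge8$ is a power of two. Create *terminals* $t_1,\dots,t_{2q}$, first for the vectors of $Y$ and then for those of $Z$. A *$j$-block* is a set of the form $\{t_{a2^j+1},\dots,t_{(a+1)2^j}\}$. Make every $3$-block a clique.

A *comb* on a set $W$ of terminals is a path of $|W|$ new vertices, matched in order to the terminals of $W$. As long as no terminal has been eliminated, each vertex of the comb has degree at most $|W|+2$ in the elimination graph. Eliminating the whole comb makes $W$ a clique and adds no other edges between terminals.

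We add combs in stages.

- For $j=4,\dots,\log q$, stage $j$ splits each $j$-block into eight consecutive equal parts. It adds a comb on the union of each pair of parts.
- The last stage splits each of $Y$ and $Z$ into eight consecutive equal parts. For each coordinate, each part of $Y$ and each part of $Z$, it adds a comb on the terminals of these two parts that have a $1$ in that coordinate.

**Correctness.** We claim that every minimum degree ordering eliminates all comb vertices before any terminal. Suppose that no terminal has been eliminated so far, and consider the earliest stage with a remaining comb vertex.

If this is stage $j\le\log q$, then all $(j-1)$-blocks are cliques, so every terminal has degree at least $2^{j-1}-1$. A remaining vertex of stage $j$ has degree at most $2^{j-2}+2$, which is smaller because $j\ge4$.

If it is the last stage, then $Y$ and $Z$ are cliques. Terminals have degree at least $q-1$, while a remaining comb vertex has degree at most $q/4+2<q-1$. In both cases the next pivot is not a terminal, which proves the claim.

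Once the combs are gone, two terminals are nonadjacent exactly when they form an orthogonal pair from $Y\times Z$. Thus an orthogonal pair exists if and only if the first terminal in the ordering belongs to one. This can be checked in $O(qD)$ time.

**Size and width.** Each terminal lies in $O(D+\log q)$ combs. The graph therefore has $n=O(q(D+\log q))$ vertices and maximum degree $O(D+\log q)$.

Call a comb *active* at position $i$ if $i$ lies between the indices of its first and last terminals, inclusive. At each position, at most $28$ combs per doubling stage and $64$ combs per coordinate are active.

Form a bag for each $i$. It contains the $3$-block of $t_i$ and up to two vertices from each active comb: the last one whose terminal has index at most $i$, and its successor. Every edge lies in a bag, and every vertex occurs in consecutive bags. So the pathwidth, and hence the minor density, is $O(D+\log q)$.

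For every constant $C$ and $D=C\log q$, we may thus take $k=O(\log q)$. An algorithm as in the statement would solve Orthogonal Vectors in $q^{2-\varepsilon+o(1)}$ time for every $C$, contradicting SETH. ∎

## Appendix B. Maintaining the Minimum Degree in a Cover

In this section we prove Theorem 3. We first show how to distribute a sparse family among its ground elements. For sets of size two, this is the algorithm of Brodal and Fagerberg [5], and our proof follows theirs.

**Lemma 11.** *Consider an initially empty family of nonempty sets of size at most $c$, over a ground set of size at most $M$. Suppose that sets are inserted and deleted, and that the family is always $\alpha$-sparse. We can maintain an owner $o(S)\in S$ for every set $S$ so that, after each operation, no one owns more than $\beta=4c\alpha$ sets. The amortized number of ownership changes is $O(c\log M)$ per insertion, and each takes constant time.*

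*Proof.* Fix a cyclic order on each set, and give a newly inserted set to any of its members. While some $x$ owns more than $\beta$ sets, pass each of these sets to the successor of $x$ in its cyclic order.

For the analysis, we construct a reference assignment $r(S)\in S$ in which no one receives more than $2\alpha$ sets. Call $x$ *full* if it receives exactly $2\alpha$. Deletions require no change to $r$.

When $S$ is inserted, let $K_0=S$. Let $K_{j+1}$ be the union of $K_j$ and all sets $S'$ with $r(S')\in K_j$. If all members of $K_j$ are full, then $K_{j+1}$ includes at least $2\alpha|K_j|$ sets. Sparsity then gives $|K_{j+1}|\ge2|K_j|$.

So there is a least $j\le\log M$ such that $K_j$ has a member $x_j$ that is not full. Tracing back, we find distinct $x_0,\dots,x_j$ with $x_0\in S$, and sets $S_1,\dots,S_j$ with $r(S_t)=x_{t-1}$ and $x_t\in S_t$. Set $r(S)=x_0$, and $r(S_t)=x_t$ for each $t$. Only the load of $x_j$ increases, and at most $1+\log M$ sets are affected.

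Let $\Psi$ be the sum, over all sets $S$, of the number of cyclic steps from $o(S)$ to $r(S)$. An insertion increases $\Psi$ by at most $c(1+\log M)$, and a deletion does not increase it.

Suppose that $x$ passes on $k>\beta$ sets. At most $2\alpha$ of them have reference owner $x$, and each of those increases $\Psi$ by at most $c-1$. Every other set decreases $\Psi$ by $1$. The net change is at most $2\alpha c-k\le-k/2$. Since $\Psi\ge0$, the bound follows. ∎

We now express degrees as sums along paths. For $S\in\mathcal S$, let $\operatorname{cnt}(S)$ be the number of vertices $v$ with $S\subseteq U(v)$. For a vertex $v$, define the *correction*
$$
\lambda(v)=\bigl|\{u:\ uv\in X,\ U(u)\cap U(v)=\emptyset\}\bigr|-[\,U(v)\ne\emptyset\,],
$$
where the bracket is $1$ if its condition holds and $0$ otherwise.

Given owners for the sets of $\mathcal S$, define a rooted tree as follows.

- The root is $\emptyset$ and has weight $0$.
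- Each $S\in\mathcal S$ is a node with parent $S\setminus\{o(S)\}$ and weight
$$
w(S)=\sum_{R\subseteq S,\ o(S)\in R}(-1)^{|R|+1}\operatorname{cnt}(R).
$$
- Each vertex $v$ is a leaf with parent $U(v)$ and weight $\lambda(v)$.

This tree has height at most $c+1$.

**Lemma 12.** *The degree of $v$ equals the sum of the weights on the path from $v$ to the root.*

*Proof.* The sets on the path decrease from $U(v)$ to $\emptyset$, one label at a time. Each nonempty $R\subseteq U(v)$ contributes to the weight of exactly one of them, namely the last one that includes $R$. Their weights therefore add up to
$$
\sum_{\emptyset\ne R\subseteq U(v)}(-1)^{|R|+1}\operatorname{cnt}(R).
$$
By inclusion–exclusion, this is the number of vertices that share a label with $v$. It counts $v$ itself exactly when $U(v)\ne\emptyset$. Adding $\lambda(v)$ removes $v$ and adds the remaining neighbors. ∎

*Proof of Theorem 3.* We apply Lemma 11 separately to $\mathcal S$ and to $X$. The sets of $\mathcal S$ are kept in a dictionary with their counters, and a lookup takes $O(c\log M)$ time.

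**Queries.** For a vertex $v$ below a tree node, consider the pair consisting of the sum of the weights from $v$ up to that node, and the position of $v$ in the given order. Each node stores the lexicographically least such pair, or $\infty$ if there is no vertex below it. It also keeps the pairs of its children in a search tree.

After a weight changes or a subtree is attached or detached, we restore these values by walking to the root. This takes $O(c\log M)$ time, and we call it a *repair*. By Lemma 12, the root identifies the first vertex of minimum degree. A degree query follows one path.

Initialization and vertex deletions need $O(n)$ repairs.

**Maintaining the tree.** Suppose that a label $f$ is added to or removed from $U(v)$. Let $L$ be the larger of the old and new values of $U(v)$.

We detach the leaf $v$ and update the counters of the sets $R$ with $f\in R\subseteq L$. These are the only counters that change. Sets whose counters become positive are inserted, and sets whose counters become zero are deleted. A deleted set has no remaining children, because all its supersets are deleted too.

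We then restore the ownership bound, and attach every new or reassigned set to its correct parent. The parent of a set is always a proper subset of it, so the height bound holds throughout.

A weight $w(S)$ can change only if $S$ is new, its owner has changed, or $o(S)\in L$. At most $c\beta$ sets are of the last kind. We recompute each of these weights using at most $2^c$ lookups and one repair. Finally, we reattach $v$.

An update inserts at most $2^c$ sets, so Lemma 11 gives $2^{O(c)}T\log M$ ownership changes in total. The time for this part is therefore $2^{O(c)}T(\alpha+\log M)\log M$.

**Maintaining the corrections.** Each explicit edge stores a bit recording whether its ends share a label. We can *check* an edge in $2^{O(c)}\log M$ time, by recomputing its bit and repairing the weights of its two ends. Inserting or deleting an edge has the same cost. The bracket in $\lambda(v)$ is updated directly.

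For each edge $uv$ owned by $u$ and each $f\in U(u)$, we keep an entry for $uv$ in a list $Z(v,f)$. The nonempty lists are stored in a dictionary. A label update creates or removes at most $\beta$ entries. An edge update or an ownership change creates or removes $O(c)$ entries. Thus $O(T(\beta+c^2\log M))$ entries are ever created.

When $f$ is added to or removed from $U(v)$, the bit of an edge $uv$ can change only if $f\in U(u)$. Such an edge is either owned by $v$ or listed in $Z(v,f)$. We check the at most $\beta$ edges owned by $v$, and all edges in $Z(v,f)$.

The label $f$ is added to $v$ at most once and removed at most once. Hence each entry causes at most two checks. This part also takes $2^{O(c)}T(\alpha+\log M)\log M$ time, which completes the proof. ∎

## Appendix C. Omitted Proofs from Section 4

*Proof of Lemma 7.* The support of a later object either contains that of an earlier object or is disjoint from it. In the first case, the later object has at least the level of the earlier one.

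An object about to be promoted to level $i$ has level $i-1$. It therefore contains no object that was promoted to level $i$ before. This proves (1).

Call the vertices of $B_0$ the *$0$-seeds*. For $i\ge1$, call the objects promoted to level $i$, taken at the time of promotion, the *$i$-seeds*. To prove (2), we show that
$$
s_{i+1}\le \frac{N}{2^{i+1}}+\frac{s_i}{4} \tag{2}
$$
holds for every finite prefix of the execution. Since $s_0\le N$, the bound $s_i\le2N/2^i$ then follows by induction.

By (1), at most $N/2^{i+1}$ promotions to level $i+1$ are caused by mass. It remains to count those caused by $|\operatorname{up}(x)|>c$.

We associate a connected *branch set* in $B_0$ with each $i$-seed, and maintain the following invariant:

> The support of every current object of level at least $i$ is partitioned by the branch sets of the $i$-seeds it contains.

A new seed takes its whole support as its branch set. If a contraction produces an object of level at least $i$, then one of its constituents already had level at least $i$. The new support is connected, so we can add its unassigned vertices one at a time to adjacent branch sets inside it.

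Branch sets only grow, remain disjoint, and are never merged with each other. At the end of the prefix they define a minor $J$ of $B_0$ with $s_i$ vertices, and hence with at most $ds_i$ edges.

Now let $x$ be promoted from level $i$ because $|\operatorname{up}(x)|>c$. Every $y\in\operatorname{up}(x)$ has level at least $i$. An edge of $B_0$ between the supports of $x$ and $y$ therefore gives an ordered pair $(a,b)$ of seeds adjacent in $J$, with $a$ contained in $x$ and $b$ contained in $y$.

For a fixed $x$, different objects $y$ give different seeds $b$. Different promoted objects $x$ give different seeds $a$, by (1). All these ordered pairs are thus distinct, and $J$ has at most $2ds_i$ of them. So the number of such promotions is at most $2ds_i/(c+1)\le s_i/4$. This proves inequality (2).

For part (3), a name of level $i$ is created either for an element that is an $i$-seed, or by eliminating a variable of level $i$. In the second case, that variable was itself an $i$-seed. Each seed accounts for at most one name. ∎

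*Proof of Lemma 8.* Fix a set $K$ of vertices on the side opposite to $P$. We build a graph $J$ on $K$, starting with no edges. For each $x\in P$ in turn, if $W(x)\cap K$ contains two vertices that are not yet adjacent in $J$, we add one such edge and *mark* $x$.

Each edge of $J$ is realized by a path through its own marked vertex, so $J$ is a minor of the given graph. Hence at most $d|K|$ vertices are marked. Together they contribute at most $d2^c|K|$ subsets of $K$.

If $x$ is unmarked, then every nonempty subset of $W(x)\cap K$ is a clique of $J$. By the third fact in Section 2, there are at most $4^d|K|$ such cliques. ∎

*Proof of Lemma 9.* Suppose that distinct variables $u,v$ lie in an element $f$. If one of them belongs to $\operatorname{up}(f)$, then $uv\in X$. Otherwise, $f$ is a label of both. Conversely, a common label or a witness exhibits a common element. So $(U,X)$ is a cover of the elimination graph.

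The state is settled, so $|U(v)|\le c$ for every variable $v$. Applying Lemma 8 to $B$, with $P$ the set of variables and $W=\operatorname{up}$, shows that $\mathcal S$ is $(d2^c+4^d)$-sparse.

Finally, fix a set $K$ of variables, and consider the witnesses $(f,u,v)$ with $u,v\in K$. There are two cases.

- If $v\in\operatorname{up}(f)$, then $\{u,v\}\subseteq\operatorname{up}(f)$. By Lemma 8, now with $P$ the set of elements, there are at most $(d2^c+4^d)|K|$ such pairs.
- Otherwise $f\in\operatorname{up}(v)$. For each $v$ there are at most $c$ choices of $f$, and then at most $c$ choices of $u$. This gives at most $c^2|K|$ pairs.

Hence $X$ is $\alpha$-sparse. ∎
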